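\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
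\begin{document}

\title[Albanese fibers for arbitrary polarizations]{Albanese fibers of moduli of sheaves on abelian surfaces for arbitrary polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex abelian surface and $(H^{ev}(X,\Z),\la\;,\;\ra)$ its Mukai lattice. For a Mukai vector $v$ and an ample divisor $H$, let $M_H(v)$ be the moduli space of Gieseker semistable sheaves. When $v^2:=\la v,v\ra$ is positive, there is a natural fibration $\fa:M_H(v)\to X\times\widehat X$, and we write $K_H(v)$ for a fiber. Yoshioka \cite{Y1} proved that $K_H(v)$ is irreducible symplectic and that Mukai's homomorphism $\theta_v:v^\perp\to H^2(K_H(v),\Z)$ is a Hodge isometry. He assumed that $v^2\ge6$, that $v=(r,\xi,a)$ with $r>0$ and $(r,\xi)$ primitive, and that $H$ is general.

The second assumption has since been removed. All primitive $v$ are treated in \cite{Y2}, and for general Bridgeland stability conditions in \cite{MYY}. Non-primitive $v$, for which $K_H(v)$ is singular, are treated by Perego and Rapagnetta \cite{PR2,PR3}. These results all keep the third assumption. On a wall, Zowislok \cite{Z} constructed terminalizations of the closure of the stable locus under numerical hypotheses, and the local structure is described in \cite{AS,D}. For primitive $v$ the walls giving divisorial contractions are classified in \cite{Y3} (see \cite{BM2} for K3 surfaces). To our knowledge, neither the period nor the Bogomolov decomposition of $K_H(v)$ has been determined for arbitrary $H$.

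In this paper we remove the third assumption, for every $v$. We work with an arbitrary Bridgeland stability condition $\sigma$, with central charge $Z$, moduli space $M_\sigma(v)$ and fiber $K_\sigma(v)$. Put $\Lambda:=\Z\oplus\NS(X)\oplus\Z$ and
\[
\Lambda_\sigma:=\{u\in\Lambda\mid Z(u)\in\R Z(v)\}.
\]
Let $\Gamma_\sigma$ be the lattice generated by $v$ and by all $u\in\Lambda_\sigma$ such that
\begin{equation}\label{eq:wall}
u^2\ge0,\qquad (v-u)^2\ge0,\qquad 0<\la u,v\ra<v^2 .
\end{equation}
We call $\sigma$ \emph{general} if $\rk\Gamma_\sigma=1$. Gieseker stability for any $H$ is a special case, in which $\Lambda_\sigma$ consists of the classes whose Hilbert polynomial is proportional to that of $v$.

\begin{thm}\label{thm:main}
Let $v\in\Lambda$ satisfy $v^2=2n\ge6$, and let $\sigma$ be any stability condition. Then $K_\sigma(v)$ is a simply connected projective symplectic variety of dimension $2n-2$, and the following hold.
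\begin{enumerate}
\item With $\Gamma_\sigma^\perp$ taken in $H^{ev}(X,\Z)$, the map
\[
\theta_v:\Gamma_\sigma^\perp\longrightarrow H^2(K_\sigma(v),\Z)
\]
is a bijective Hodge isometry.
\item $K_\sigma(v)$ is an irreducible symplectic variety if and only if $\Lambda_\sigma$ contains no isotropic $w$ with $\la v,w\ra=1$. If there is such a $w$, then $K_\sigma(v)$ is a fiber of the sum map $\Sym^nY\to Y$ for an abelian surface $Y$.
\item If there is no such $w$, the smooth locus of $K_\sigma(v)$ is the stable locus. Its fundamental group is
\begin{itemize}
\item $\Z/3$ if $v=w_1+w_2+w_3$ with $w_i\in\Lambda_\sigma$ isotropic and $\la w_i,w_j\ra=1$ for $i\ne j$;
\item $\Z/2$ if $v=2v_0$ with $v_0\in\Lambda$, and either $v_0^2=2$ or $\la v_0,w\ra=1$ for an isotropic $w\in\Lambda_\sigma$;
\item trivial in all other cases.
\end{itemize}
\end{enumerate}
\end{thm}

All the exceptional cases occur for sheaves of positive rank (Examples \ref{ex:1}--\ref{ex:3}). In particular the theorem of \cite{Y1} becomes false if the word ``general'' is simply deleted. The double covers in (3) give irreducible symplectic varieties of dimension $8k-2$ for every $k\ge2$. These are not locally trivial deformations of any of the varieties of \cite{PR2}.

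Section 1 contains the results that we quote and the definition of $\theta_v$ on a wall.

Section 2 contains the proof of Theorem \ref{thm:main}. Normality and projectivity follow from standard tools, used as in \cite{KLS,AS,BM1}. We then classify the singularities in codimension two and compute $H_1$ and $H^2$ of the stable locus, from which we obtain the period. Finally we show that the fundamental group is abelian by deforming to sheaves supported on curves. The idea of using the support map to study fundamental groups is taken from \cite{PR2}.

Section 3 treats $v^2=4$, the only other positive value for which $K_\sigma(v)$ has positive dimension. Assertion (1) fails there, but we determine the singularities and the analogues of (2) and (3). The appendix proves the deformation invariance used in section 2.

\section{Preliminaries}

{\it Notation.} A superscript $s$ denotes the stable locus. Two smooth varieties are \emph{isomorphic in codimension one} if they become isomorphic after removing closed subsets of codimension at least $2$. They then have the same $\pi_1$ and the same $H^2(\,\cdot\,,\Z)$. We fix $v\in\Lambda$ with $v^2=2n>0$, and we put $p(u):=u^2/2+1$. We say that $v$ is of \emph{O'Grady type} if $v=2v_0$ with $v_0\in\Lambda$ and $v_0^2=2$.

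\subsection{Mukai lattice}
The pairing is $\la(r,\xi,a),(r',\xi',a')\ra=\xi\xi'-ra'-r'a$, so $\Lambda$ has two positive directions. Up to the action of $\widetilde{GL}{}_2^+(\R)$, every stability condition is one of Bridgeland's $\sigma_{\beta,\omega}$, with $Z=\la e^{\beta+i\omega},\cdot\,\ra$ (\cite[sect.~15]{Br}, \cite{HMS}). In particular the sheaves $\cO_x$ are always stable of one phase. The condition $\sigma_{\beta,\omega}$ is determined by the positive plane in $\Lambda_\R$ spanned by the real and imaginary parts of $e^{\beta+i\omega}$, and every positive plane occurs.

This plane meets $v^\perp$ in a line $\ell_\sigma$, and $\Lambda_\sigma=\ell_\sigma^\perp\cap\Lambda$. Thus $\Lambda_\sigma$ is nondegenerate with exactly one positive direction. Let $\cP$ be the hyperbolic space of positive lines in $v^\perp\cap\Lambda_\R$. The positive planes containing a given point of $\cP$ form a non-empty connected set. We put
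\[
\cC_\sigma:=\{u\in\Lambda_\sigma\mid u^2\ge0,\ \la u,v\ra>0\}.
\]
This set is closed under addition, and by the index theorem
\begin{equation}\label{eq:hodge}
\la u,u'\ra\ge\sqrt{u^2\,u'^2}\qquad(u,u'\in\cC_\sigma),
\end{equation}
with equality only if $u$ and $u'$ are proportional.

\subsection{Moduli of semistable objects}
Fix $\phi$ with $Z(v)\in\R_{>0}e^{i\pi\phi}$. Semistable objects are taken to have phase $\phi$. We use the following facts.

\begin{enumerate}
\item[(M1)] The stack $\fM_\sigma(v)$ of semistable objects is of finite type. It has a proper good moduli space $M_\sigma(v)$, whose points are the polystable objects \cite[Thm.~21.24]{BLMNPS}. The stable locus is smooth of dimension $2p(v)$.
\item[(M2)] The Mukai vectors of non-zero semistable objects are exactly the elements of $\cC_\sigma$ (\cite[Lem.~15.1]{Br}, \cite{MYY,Y3}). Hence $\Gamma_\sigma$ is generated by the vectors of the stable factors of the objects of $\fM_\sigma(v)$.
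\item[(M3)] The \emph{walls} $u^\perp\subset\cP$, for $u\in\Lambda\setminus\Q v$ satisfying \eqref{eq:wall}, are locally finite. If $\sigma'$ is close to $\sigma$, then
\[
\fM^s_\sigma(v)\subset\fM^s_{\sigma'}(v)\subset\fM_{\sigma'}(v)\subset\fM_\sigma(v)
\]
are open immersions, and the $\sigma$-stable factors of these objects remain $\sigma'$-stable. The moduli problem depends only on the face of the wall arrangement containing $\ell_\sigma$ (\cite[sect.~9]{Br}, \cite{Y3}).
\item[(M4)] If $v=(r,\xi,a)$, $r\ge0$ and $(\xi-rsH)H>0$, then Gieseker (semi)stability for $H$ coincides with $\sigma_{sH,tH}$-(semi)stability for $t\gg0$ (\cite[sect.~14]{Br}, \cite{To,Y3}).
\item[(M5)] If $w\in\Lambda$ is isotropic and $\la w,\Lambda\ra=\Z$, there are an abelian surface $Y$ and an equivalence $\mathbf D(X)\cong\mathbf D(Y)$ sending $w$ to $(0,0,-1)$ \cite{Mu,Or}.
\end{enumerate}

We add two remarks on (M4), both immediate from the formula for $Z$. If $s\in\Q$ and $t^2\notin\Q$, then $\Lambda_\sigma$ is the lattice described in the introduction by Hilbert polynomials. If $v=(r,0,a)$ with $r>0$, and $s<0$, then
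\begin{equation}\label{eq:limit}
\ell_{\sigma_{sH,tH}}\longrightarrow\R\,(0,H,0)\in(0,0,1)^\perp\qquad(t\to\infty).
\end{equation}

The morphism $\fa:M_\sigma(v)\to X\times\widehat X$ records the determinants of an object and of its Fourier--Mukai transform. The group $X\times\widehat X$ acts on $M_\sigma(v)$ by translations and twists. The computation in the preliminaries of \cite{Y1}, which applies equally to complexes, gives $\fa(gE)=\fa(E)+\psi(g)$ for an isogeny $\psi$. So $\fa$ is a fiber bundle, and
\begin{equation}\label{eq:cover}
K_\sigma(v)\times X\times\widehat X\longrightarrow M_\sigma(v)
\end{equation}
is a finite \'etale covering. The same holds for the stacks. Local statements and codimension estimates therefore pass between $M_\sigma(v)$ and $K_\sigma(v)$.

Two objects lie in the same fiber of $\fa$ exactly when their difference in $K_0(X)$ is a $0$-cycle of degree $0$ and sum $0$. The derived dual preserves this condition. So does any equivalence $\Phi$, because $x\mapsto\fa(\Phi(\cO_x))$ is a homomorphism up to translation.

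Let $E=\bigoplus F_i^{\oplus m_i}$ be polystable, with distinct stable $F_i$ of class $u_i$. Its quiver has $p(u_i)$ loops at the vertex $i$ and $\la u_i,u_j\ra$ edges between $i$ and $j$. Let $\mu$ be the moment map for $G=\prod GL(m_i)$ on the representations of the doubled quiver of dimension vector $\alpha=(m_i)$. For a dimension vector $\beta$, Crawley-Boevey's function $p(\beta)$ equals $p(\sum\beta_iu_i)$.

\begin{thm}\label{thm:local}
\begin{enumerate}
\item \cite[Thm.~5.11]{D} \'Etale locally at $E\in M_\sigma(v)$, the morphism $\fM_\sigma(v)\to M_\sigma(v)$ is isomorphic to $[\mu^{-1}(0)/G]\to\mu^{-1}(0)/\!/G$ at the origin.
\item \cite{CB2,BS} The reduced scheme of $\mu^{-1}(0)/\!/G$ is normal with symplectic singularities.
\item \cite[Thm.~1.2]{CB1}, \cite[Cor.~6.4]{CB2}, \cite{BS} Suppose that $\alpha$ is a root and that $p(\alpha)>\sum p(\beta_t)$ whenever $\alpha$ is a sum of two or more non-zero dimension vectors $\beta_t$. Then $\mu^{-1}(0)$ is an integral complete intersection. The quotient has dimension $2p(\alpha)$, and its smooth points are the simple representations. The representations whose distinct simple factors have dimension vectors $\beta_t$ have codimension at least $p(\alpha)-\sum p(\beta_t)$ in $\mu^{-1}(0)$.
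\end{enumerate}
\end{thm}

Let $\mathcal E$ be the universal object on $\fM_\sigma(v)\times X$. For $x\in H^{ev}(X,\Z)=K^0_{top}(X)$ we put
\[
\theta_v(x):=-c_1\bigl(\mathrm{pr}_{1!}(\mathcal E\otimes x^\vee)\bigr)\in H^2(\fM_\sigma(v),\Z).
\]
For $x\in\Lambda$ this is the first Chern class of a determinant line bundle $\lambda(x)$. By Riemann--Roch, the restriction of $\theta_v(x)$ to $BG$ at the point $E$ is the character
\begin{equation}\label{eq:char}
(g_i)\longmapsto\prod\det(g_i)^{\la x,u_i\ra}.
\end{equation}

\begin{lem}\label{lem:descent}
Over an open subset of $M_\sigma(v)$, the class $\theta_v(x)$ descends if and only if the characters \eqref{eq:char} are trivial at all its points. The descent is unique. The same holds for $\lambda(x)$.
\end{lem}

\begin{proof}
Let $\rho:\fM_\sigma(v)\to M_\sigma(v)$ be the projection. Since $\mu^{-1}(0)$ is a cone, the origin of $\mu^{-1}(0)/\!/G$ has a basis of neighborhoods with equivariantly contractible preimages. Hence $(R^j\rho_*\Z)_E=H^j(BG,\Z)$. For $j=0,1,2$ this is $\Z$, $0$ and the character group of $G$. The Leray spectral sequence gives the claim for $\theta_v(x)$. For $\lambda(x)$ it is \cite[Thm.~10.3]{Al}.
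\end{proof}

By (M2) we obtain homomorphisms
\[
\theta_v:\Gamma_\sigma^\perp\to H^2(K_\sigma(v),\Z),\qquad \theta_v:v^\perp\to H^2(K^s_\sigma(v),\Z).
\]
They are compatible with the inclusions in (M3) and with equivalences, and up to sign with the derived dual (cf.\ the appendix of \cite{Y1}).

\subsection{Beauville's bilinear form}
A \emph{symplectic variety} is a normal variety with rational Gorenstein singularities and a symplectic form on its smooth locus. A projective symplectic variety is \emph{irreducible symplectic} if this form generates the algebra of reflexive forms on every finite quasi-\'etale covering. Reflexive forms on a symplectic variety extend to every resolution \cite{GKKP}.

Let $K$ be a projective symplectic variety of dimension $2n-2$ with $h^1(\cO)=0$ and $h^{2,0}=1$. Then $H^2(K,\Z)$ injects into $H^2$ of any resolution. It carries Beauville's form $q$, which is computed on the resolution and satisfies Fujiki's relation \cite[sect.~5]{BL}. We scale $q$ by a positive constant so that
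\begin{equation}\label{eq:fujiki}
\int_Kx^{2n-2}=n\,(2n-3)!!\;q(x)^{n-1}.
\end{equation}
For the varieties in the next theorem with $n\ge3$, this is the usual normalization \cite{PR3}.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \cite{Y2}, \cite[Thm.~1.4, Prop.~5.16]{MYY} Let $\sigma$ be general. Then $M_\sigma(v)$ is projective. If $v$ is primitive and $n\ge2$, then $K_\sigma(v)$ is an irreducible symplectic manifold. If moreover $n\ge3$, then $\theta_v:v^\perp\to H^2(K_\sigma(v),\Z)$ is a bijective Hodge isometry.
\item \cite{PR2,PR3} Let $v$ be non-primitive of positive rank, and let $H$ be general. Then $K_H(v)$ is irreducible symplectic and $\theta_v$ is a bijective Hodge isometry. If $v$ is not of O'Grady type, then $K_H^s(v)$ is simply connected and $H^2(K_H(v),\Z)=H^2(K^s_H(v),\Z)$.
\item \cite{LS,MRS,PR1,PR2} In (2), let $v$ be of O'Grady type. Then $\pi_1(K^s_H(v))=\Z/2$. The blow-up of the singular locus is an irreducible symplectic manifold with $H^2=v^\perp\oplus\Z A$, where $2A$ is the class of the exceptional divisor.
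\end{enumerate}
\end{thm}

\begin{lem}\label{lem:gysin}
Let $K^\circ$ have quotient singularities and smooth locus $K^s$. Let $W^\circ\to K^\circ$ be a simply connected resolution such that $W^\circ\setminus K^s$ is a union of prime divisors $D_1,\dots,D_e$. Then
\[
H^2(K^s,\Z)=H^2(W^\circ,\Z)\big/\textstyle\sum\Z D_i,\qquad
H_1(K^s,\Z)=\coker\bigl(H_2(W^\circ,\Z)\xrightarrow{(D_i)}\Z^e\bigr).
\]
\end{lem}

\begin{proof}
Both follow from the exact sequences of the pair $(W^\circ,K^s)$, once we know that $H^2(W^\circ,\Z)\to H^2(K^s,\Z)$ is onto. Its cokernel embeds in $H^1$ of the smooth locus of $\bigcup D_i$, so it is torsion free. It is also torsion, because $K^\circ$ is a rational homology manifold and therefore $H^2(K^\circ,\Q)=H^2(K^s,\Q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Decompositions of $v$}
We say that $\sigma$ is of \emph{Hilbert--Chow type} for $v$ if $\la v,w\ra=1$ for some isotropic $w\in\Lambda_\sigma$. A \emph{decomposition} is an expression $v=u_1+\dots+u_s$ with $s\ge2$ and $u_i\in\cC_\sigma$. Its graph has $s$ vertices, with $\la u_i,u_j\ra$ edges between $i\ne j$. We call the decomposition a \emph{cycle} if its graph is a cycle. For $s=2$ this means a double edge.

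\begin{lem}\label{lem:defect}
If $\sigma$ is not of Hilbert--Chow type, every decomposition satisfies $p(v)-\sum p(u_i)\ge1$. Equality holds exactly for cycles.
\end{lem}

\begin{proof}
Let $u,v-u\in\cC_\sigma$. If $\la u,v-u\ra=0$, then \eqref{eq:hodge} gives $v^2=0$. If $\la u,v-u\ra=1$, then one of the two vectors is isotropic and has pairing $1$ with $v$. Hence $\la u,v-u\ra\ge2$. In particular every graph is connected, and
\[
p(v)-\sum p(u_i)=1-s+\tfrac12\sum_i\la u_i,v-u_i\ra\ge1 .
\]
Equality holds exactly when every vertex has valence $2$.
\end{proof}

Let $I_\sigma$ be the set of primitive isotropic $w\in\Lambda_\sigma$ with $\la v,w\ra=2$. Let $T_\sigma\subset\Lambda_\Q$ be the subspace spanned by $v$ and $I_\sigma$.

\begin{lem}\label{lem:types}
Let $n\ge3$. If $\sigma$ is of Hilbert--Chow type, then $I_\sigma=\emptyset$. Otherwise one of the following holds.
\begin{enumerate}
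\item[(a)] $I_\sigma=\emptyset$.
\item[(b)] $I_\sigma=\{w\}$, $v$ is not of O'Grady type, and $w+(v-w)$ is the only cycle.
\item[(c)] $I_\sigma=\{w_1,w_2,w_3\}$, $\la w_i,w_j\ra=1$ for $i\neq j$, and $v=w_1+w_2+w_3$.
\item[(d)] $I_\sigma=\{w_1,w_2\}$, $\la w_1,w_2\ra=1$, and $v=2w_1+2w_2$.
\end{enumerate}
In each of these cases, the members of every cycle lie in $T_\sigma$.
\end{lem}

\begin{proof}
Let $w_1\ne w_2$ be primitive isotropic vectors of $\Lambda_\sigma$ with $a_i:=\la v,w_i\ra\in\{1,2\}$. Put $k:=\la w_1,w_2\ra\ge1$. Then $v=(a_2w_1+a_1w_2)/k+y$, where $y$ lies in the negative definite complement of $w_1,w_2$. So
\[
6\le v^2=2a_1a_2/k+y^2 .
\]
This forces $a_1=a_2=2$ and $k=1$, which proves the first claim. It also shows that $y$ is integral, with $y=0$ or $y^2=-2$. If $y=0$, then $v=2w_1+2w_2$. If $y^2=-2$, then $w_3:=v-w_1-w_2$ lies in $I_\sigma$. Any further element of $I_\sigma$ would have pairing $4$, respectively $3$, with $v$. So $|I_\sigma|\ge2$ gives (c) or (d). If $v$ is of O'Grady type and $w\in I_\sigma$, then $v/2-w$ is a second element of $I_\sigma$.

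An isotropic member of a cycle lies in $I_\sigma$. If two members are not isotropic, then by \eqref{eq:hodge} they form the whole cycle, both equal $v/2$, and $v$ is of O'Grady type. Hence all members lie in $T_\sigma$. A cycle of length at least $3$ has two adjacent isotropic members, and these are distinct elements of $I_\sigma$. This completes (b).
\end{proof}

\begin{prop}\label{prop:strata}
Let $v^2>0$, and let $\sigma$ not be of Hilbert--Chow type.
\begin{enumerate}
\item $\fM_\sigma(v)$ is a local complete intersection in which the stable locus is dense. The space $M_\sigma(v)$ is normal with symplectic singularities, and its smooth locus is $M^s_\sigma(v)\ne\emptyset$.
\item Let $M^\circ$ consist of the stable points and of the sums $F_1\oplus\dots\oplus F_s$ of distinct stable objects whose classes form a cycle. Near such a sum, $M_\sigma(v)$ is the product of $\C^{2n}$ and a surface singularity of type $A_{s-1}$.
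\item $M^\circ$ is open. Its complement has codimension at least $4$, and the preimage of this complement in $\fM_\sigma(v)$ has codimension at least $2$.
\end{enumerate}
\end{prop}

\begin{proof}
The quiver of a polystable object is connected and has a loop at every vertex, so $\alpha$ is a root. By Lemma \ref{lem:defect}, Theorem \ref{thm:local}(3) applies at every point. Together with (M2), this gives (1).

The objects $\bigoplus F_i^{\oplus m_i}$ with given $u_i$ and $m_i$ form a stratum of codimension $2c$, where $c=p(v)-\sum p(u_i)$. Its preimage in the stack has codimension at least $c$. For a strictly semistable stratum, apply Lemma \ref{lem:defect} to the decomposition in which $u_i$ is repeated $m_i$ times. It shows that $c\ge2$, unless all $m_i$ equal $1$ and the $u_i$ form a cycle. In that case the loops give free coordinates, and the cyclic quiver with $\alpha=(1,\dots,1)$ gives $xy=z^s$. This proves (2) and (3).
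\end{proof}

We put $K^\circ:=M^\circ\cap K_\sigma(v)$.

\begin{lem}\label{lem:cross}
Let $n\ge2$, let $\sigma$ not be of Hilbert--Chow type, and let $\sigma'$ be close to $\sigma$.
\begin{enumerate}
\item The natural morphism $\pi:K_{\sigma'}(v)\to K_\sigma(v)$ is birational, and it is an isomorphism over $K^s_\sigma(v)$.
\item $K_\sigma(v)$ is irreducible and simply connected, with $h^1(\cO)=0$ and $h^{2,0}=1$.
\item If $n\ge3$ and $\ell_{\sigma'}\perp T_\sigma$, then $K^s_{\sigma'}(v)\setminus K^s_\sigma(v)$ has codimension at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from (M3) and the density of the stable locus.

(2) If $v$ is primitive, take $\sigma'$ general in (1). If it is not, no stability condition is of Hilbert--Chow type. After an equivalence we may assume $\rk v>0$, and we apply (1) along a path from $\sigma$ to a Gieseker chamber. In both cases $K_\sigma(v)$ is birational to a variety of Theorem \ref{thm:known}. The resolutions of those varieties are simply connected with $h^{2,0}=1$. Since $K_\sigma(v)$ is normal with rational singularities, the claim follows.

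(3) Consider a strictly semistable object over $K^\circ$. By Lemma \ref{lem:types}, its stable factors still have equal phases for $\sigma'$. So it is not $\sigma'$-stable, and we conclude by Proposition \ref{prop:strata}(3).
\end{proof}

\subsection{Hilbert--Chow walls}

\begin{prop}\label{prop:HC}
Let $n\ge2$, and let $\sigma$ be of Hilbert--Chow type. Then $K_\sigma(v)$ is a fiber of $\Sym^nY\to Y$ for an abelian surface $Y$, and it is not irreducible symplectic. If $n\ge3$, Theorem \ref{thm:main} holds for $\sigma$.
\end{prop}

\begin{proof}
By (M5) and a twist, we may work on a surface $Y$ with $w=(0,0,-1)$ and $v=(1,0,-n)$. After an even shift, the objects $\cO_y[-1]$ are stable of phase $\phi$.

Let $F$ be any other stable object of phase $\phi$. Then $\Ext^j(F,\cO_y[-1])$ vanishes for $j\ne1$, and has dimension $\la v(F),w\ra$ for $j=1$. Hence $\la v(F),w\ra\ne0$, and $F$ is a line bundle if $\la v(F),w\ra=1$. So the polystable objects of class $v$ are the sums $L\oplus\bigoplus_j\cO_{y_j}[-1]^{\oplus m_j}$ with $L\in\widehat Y$ and $\sum m_j=n$.

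At such a point, $\mu^{-1}(0)$ is the product of $\C^2$ and the almost commuting schemes of sizes $m_j$. These are reduced \cite[Thm.~1.1]{GG}. Thus $M_\sigma(v)$ is normal by Theorem \ref{thm:local}, and the bijective morphism $\widehat Y\times\Sym^nY\to M_\sigma(v)$ is an isomorphism. The fiber $K_\sigma(v)$ is the quotient of the abelian variety $\ker(Y^n\to Y)$ by $\mathfrak S_n$. This action is free in codimension one, so $K_\sigma(v)$ is not irreducible symplectic.

We have $\Gamma_\sigma=H^0(Y,\Z)\oplus H^4(Y,\Z)$ at every point of the wall $w^\perp$, so this wall is a single face. By \eqref{eq:limit} it bounds a Gieseker chamber. The induced morphism is the Hilbert--Chow resolution of $K_\sigma(v)$ by the generalized Kummer variety, so $K_\sigma(v)$ is symplectic and simply connected. For $n\ge3$, it follows that $H^2(K_\sigma(v),\Z)$ is a subgroup of $v^\perp$ of rank at most $6$. It contains the primitive sublattice $\Gamma_\sigma^\perp$ of rank $6$, so the two are equal.
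\end{proof}

For the rest of this section, $n\ge3$ and $\sigma$ is not of Hilbert--Chow type.

\subsection{General stability conditions}

\begin{prop}\label{prop:general}
Let $\sigma$ be general. Then $K_\sigma(v)$ is symplectic, and the maps
\[
v^\perp\xrightarrow{\ \theta_v\ }H^2(K_\sigma(v),\Z)\longrightarrow H^2(K^s_\sigma(v),\Z)/\tors
\]
are bijective, the first being a Hodge isometry. The group $\pi_1(K^s_\sigma(v))$ is $\Z/2$ if $v$ is of O'Grady type, and trivial otherwise. For $v$ of O'Grady type, the blow-up of the singular locus is an irreducible symplectic manifold with $b_2=8$.
\end{prop}

\begin{proof}
For primitive $v$, and for sheaves of positive rank with $H$ general, this is Theorem \ref{thm:known} together with Lemma \ref{lem:gysin}. Let $v$ be non-primitive. We claim that $K_\sigma^s(v)$ is isomorphic in codimension one to some $K^s_H(v')$ with $\rk v'>0$ and $H$ general, compatibly with $\theta$.

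Call the walls $w^\perp$ with $w^2=0$ and $\la v,w\ra=2$ \emph{divisorial}. By Lemma \ref{lem:cross}(3), the stable locus does not change in codimension one on a connected component of their complement. If there is no divisorial wall, the claim follows from (M4), after an equivalence making $\rk v>0$.

Otherwise the component containing $\ell_\sigma$ is bounded by a divisorial wall $w^\perp$. Then $v=2v_0$ with $\la v_0,w\ra=1$. By Lemma \ref{lem:types}, distinct divisorial walls are disjoint, so this component contains one side of a neighborhood of the whole wall. By (M5) and a twist, we may assume $w=(0,0,-1)$ and $v=(2,0,-2k)$. By \eqref{eq:limit}, a Gieseker chamber is adjacent to the wall. The derived dual acts on $\cP$ as the reflection in this wall, so it exchanges the two sides. This proves the claim.

Write $K:=K_\sigma(v)$ and $K':=K_H(v')$. The claim gives the symplectic form, the fundamental group, and the bijectivity of the composite map. Suppose that a class on $K$ is torsion on $K^s$. On a resolution it becomes a rational combination of exceptional divisors which is trivial on all contracted curves, so it vanishes by the negativity lemma. Since $H^2(K,\Z)$ is torsion free, the second map is injective. Hence both maps are bijective, and $H^2(K,\Z)\cong H^2(K',\Z)$ as Hodge structures.

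Let $\gamma,\gamma'$ be the pull-backs of corresponding classes to a common resolution. Then $\gamma-\gamma'$ is a combination of divisors which are exceptional over both $K$ and $K'$. By the projection formula it is orthogonal to both $\gamma$ and $\gamma'$ for Beauville's form. So $q(\gamma)=q(\gamma')$.

Finally let $v$ be of O'Grady type. The local models of $M_\sigma(v)$ are those of $M_H(v')$. So the blow-up is a symplectic resolution, and it is birational to the manifold of Theorem \ref{thm:known}(3).
\end{proof}

From now on $\sigma_+$ is a general stability condition close to $\sigma$. We write $K:=K_\sigma(v)$, $K_+:=K_{\sigma_+}(v)$ and $\pi:K_+\to K$. Since $K^s\subset K_+^s$, the space $K$ is symplectic.

\begin{cor}\label{cor:proj}
$M_\sigma(v)$ is projective. If $\ell_\sigma$ is spanned by $\ell\in\Lambda$, then one of $\lambda(\pm\ell)$ is ample.
\end{cor}

\begin{proof}
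Every face contains a rational point, so the second statement suffices. By Lemma \ref{lem:descent}, $\lambda(\ell)$ descends to $M_\sigma(v)$. For the right sign it is positive on every curve (\cite{BM1}, \cite[Thm.~21.25]{BLMNPS}).

Its class on $K_+\times X\times\widehat X$ is the sum of a class on $K_+$ and a class on $X\times\widehat X$. The first is nef, and it is big by \eqref{eq:fujiki}. The second is strictly nef on an abelian variety, hence ample. So $\lambda(\ell)$ is nef and big on $M_{\sigma_+}(v)$, and it is semiample by the base point free theorem. As $M_\sigma(v)$ is normal, $\lambda(\ell)$ is semiample there too. Being positive on curves, it is ample.
\end{proof}

\subsection{Cohomology of the stable locus}
Put
\[
V:=\{x\in v^\perp_\Q\mid\theta_v(x)\in\pi^*H^2(K,\Q)\}.
\]
By Lemma \ref{lem:descent}, $V$ contains $\Gamma_\sigma^\perp$.

\begin{lem}\label{lem:orth}
If $y\in v^\perp$ and $\theta_v(y)$ is torsion on $K^s$, then $y\perp V$.
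\end{lem}

\begin{proof}
The rational homology class $\theta_v(y)\cap[K_+]$ is supported on $K_+\setminus K^s$. Its image in $K$ vanishes, because $K\setminus K^s$ has codimension at least $2$. So $\int\theta_v(y)\theta_v(x)^{2n-3}=0$ for all $x\in V$. By \eqref{eq:fujiki}, the polynomial $\la x,y\ra(x^2)^{n-2}$ vanishes on $V$. The form $x^2$ does not vanish identically on $\Gamma_\sigma^\perp$, so $y\perp V$.
\end{proof}

\begin{prop}\label{prop:stable}
The map $\theta_v$ induces an isomorphism
\[
v^\perp/(v^\perp\cap T_\sigma)\cong H^2(K^s,\Z)/\tors .
\]
The group $H_1(K^s,\Z)$ is the one listed in Theorem \ref{thm:main}(3).
\end{prop}

\begin{proof}
Put $T:=T_\sigma$. By Lemma \ref{lem:cross}(3), we may move $\ell_\sigma$ slightly inside $T^\perp$ and assume that $\Lambda_\sigma\otimes\Q=T$. Case (a) is then Proposition \ref{prop:general}.

In cases (b) and (c) put $W:=K_+^s$. In case (d) let $W$ be the blow-up of the singular locus of $K_+$. Then $W$ is smooth, symplectic and simply connected. Let $W^\circ\subset W$ be the preimage of $K^\circ$.

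The morphism $W^\circ\to K^\circ$ is proper. This is clear in (c), where $v$ is primitive, and in (d). In (b), the $\sigma_+$-semistable objects over $K^\circ$ are $\sigma_+$-stable, because $w$ and $v-w$ are not proportional to $v$. Being crepant, $W^\circ\to K^\circ$ is the minimal resolution of the transversal $A_{s-1}$ singularities. Moreover $W\setminus W^\circ$ has codimension at least $2$. This follows from Proposition \ref{prop:strata}(3) in (b) and (c), and from the semismallness of symplectic resolutions \cite{K} in (d). So Lemma \ref{lem:gysin} applies, with $H^2(W^\circ,\Z)=H^2(W,\Z)$.

By the negativity lemma, the exceptional divisors $D_1,\dots,D_e$ are linearly independent modulo classes pulled back from $K$. The latter include $\theta_v(T^\perp)$. Hence $e\le1$ in (b), and $e\le2$ in (c) and (d). It also follows that $H_1(K^s,\Z)$ is finite, so it is dual to the torsion of $H^2(K^s,\Z)$. By Lemma \ref{lem:orth}, the kernel of $v^\perp\to H^2(K^s,\Q)$ lies in $T$.

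\smallskip
{\it Case (b).} We first show that $\sigma$ is not of Hilbert--Chow type for $v-w$, which has square $2n-4>0$. Suppose that $\la v-w,w'\ra=1$ with $w'\in\Lambda_\sigma$ isotropic. Then $w'':=v-w-(n-2)w'$ is an isotropic vector of $\cC_\sigma$, and $v=w+w''+w'+\dots+w'$ has $n\ge3$ isotropic members. By Lemma \ref{lem:defect} it is a cycle, contrary to (b).

So there is a stable object of class $v-w$. There is also one of class $w$, by (M2), since $w$ is not a sum of two vectors of $\cC_\sigma$. Thus $e=1$. Call the two objects $F_1,F_2$, with $F_1$ of smaller $\sigma_+$-phase, and translate them so that $F_1\oplus F_2\in K$. The fiber of $W$ over this point is the line $R=\mathbb P(\Ext^1(F_2,F_1))$ of non-split extensions. Its universal object is an extension of $F_2\boxtimes\cO$ by $F_1\boxtimes\cO(1)$. Hence
\begin{equation}\label{eq:line}
\theta_v(x)\cdot R=\pm\la x,w\ra\qquad(x\in v^\perp).
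\end{equation}
Write $D_1=\theta_v(d)$. Then $d\in v^\perp\cap T\subset\Q(v-nw)$, and $D_1\cdot R=-2$. Therefore $d=\pm(v-nw)$ and
\[
H^2(K^s,\Z)=v^\perp/\Z(v-nw).
\]
Since $\la d,w\ra=\pm2$, the vector $d$ is primitive or twice a primitive vector. Since $v^2=2n$ and $d^2=-2n$, divisibility of either $v$ or $d$ by $2$ forces $4\mid n$. So $2\mid d$ if and only if $2\mid v$. This settles (b).

\smallskip
{\it Case (c).} The $w_i$ generate a lattice of discriminant $2$, which therefore equals $\Lambda_\sigma$. On it $\la\,\cdot\,,v\ra$ is even. If $u\in\Lambda_\sigma$ satisfies \eqref{eq:wall}, then $u$ or $v-u$ has pairing $2$ with $v$, and it is isotropic by \eqref{eq:hodge}. So the walls through $\ell_\sigma$ are the three hyperplanes $w_i^\perp$, and they meet in codimension $2$.

Two of them, say $w_1^\perp$ and $w_2^\perp$, bound the chamber of $\sigma_+$. Apply case (b) to nearby points of these two faces. We obtain prime divisors in $K_+$ of classes $\pm\theta_v(v-3w_1)$ and $\pm\theta_v(v-3w_2)$. By (M3) they do not meet $K^s$, so they are $D_1$ and $D_2$. Their classes span a sublattice of index $3$ in
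\[
v^\perp\cap T=\{\textstyle\sum a_iw_i\mid a_i\in\Z,\ \sum a_i=0\}.
\]
This settles (c).

\smallskip
{\it Case (d).} Take two distinct stable objects of class $w_1$ and two of class $w_2$. Their classes form a cycle of length $4$, so $K^\circ$ has a stratum of $A_3$ singularities. Over a component of it, the middle curves of the exceptional chains sweep out one divisor $D_1$. Since $e\le2$, both end curves lie in a single divisor $D_2$, and $e=2$.

The intersection numbers with $(D_1,D_2)$ are $(-2,2)$ for a middle curve and $(1,-2)$ for an end curve. So $H_1(K^s,\Z)$ has order at most $2$. It maps onto $H_1(K_+^s,\Z)=\Z/2$, hence it is $\Z/2$.

The surjection $H^2(W,\Z)\to H^2(K^s,\Z)$ factors through $H^2(K^s_+,\Z)$. So $v^\perp$ maps onto $H^2(K^s,\Z)/\tors$, which has rank $8-2=6$. The kernel is primitive of rank one and lies in $T$, so it is $v^\perp\cap T$.
\end{proof}

\subsection{The period}
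We now prove Theorem \ref{thm:main}(1). The map $\pi^*:H^2(K,\Z)\to H^2(K_+,\Z)=v^\perp$ is injective and respects the Hodge structures and the forms. Its image contains $\Gamma_\sigma^\perp$. So it suffices to show that $V\perp\Gamma_\sigma$. Since $V$ contains the transcendental lattice $\Lambda^\perp$, we need only consider $x\in V\cap\Lambda$.

We have $H^2(K,\cO)=H^2(K_+,\cO)$ and $H^1(K_+,\cO)=0$. So after replacing $x$ by a multiple, there is a line bundle $\mathcal N$ on $K$ with $\pi^*\mathcal N\cong\lambda(x)$.

By Proposition \ref{prop:stable} and Lemma \ref{lem:orth}, we have $x\perp T_\sigma$. By Lemmas \ref{lem:types} and \ref{lem:descent}, $\lambda(x)$ therefore descends to $K^\circ$. The descent agrees with $\mathcal N$ on $K^s$, and hence on $K^\circ$ by normality.

Let $\mathfrak K\subset\fM_\sigma(v)$ be the preimage of $K$. On $\mathfrak K$, the bundle $\lambda(x)$ is thus isomorphic to the pull-back of $\mathcal N$ over $K^\circ$. By Proposition \ref{prop:strata}, $\mathfrak K$ is a local complete intersection and the remaining locus has codimension at least $2$. So the isomorphism extends to $\mathfrak K$. Hence the characters \eqref{eq:char} are trivial at every point of $K$, and by \eqref{eq:cover} at every point of $M_\sigma(v)$. By (M2), $x\perp\Gamma_\sigma$. \qed

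\subsection{Fundamental groups}
The fiber bundle $\fa$ gives an exact sequence
\[
1\to\pi_1(K^s)\to\pi_1(M^s_\sigma(v))\to\Z^8\to1 .
\]
Since $H_1(K^s,\Z)$ is finite,
\begin{equation}\label{eq:intrinsic}
\pi_1(K^s)=\ker\bigl(\pi_1(M^s_\sigma(v))\to H_1(M^s_\sigma(v),\Z)/\tors\bigr).
\end{equation}
We first treat sheaves supported on curves, and then deform to that case.

\begin{lem}\label{lem:curves}
Let $v=(0,L,0)$ with $L$ ample, and let $\sigma=\sigma_{0,tH}$ with $t\gg0$. If $\sigma$ is not of Hilbert--Chow type, then $\pi_1(K^s)$ is abelian.
\end{lem}

\begin{proof}
By (M4) we are dealing with stable sheaves. The curves of class $L$ form a projective bundle $P\to\Pic^L(X)$, of total dimension $n+1=p(v)$. An integral curve $C'$ has $(0,C',0)\in\cC_\sigma$, and it moves in a family of dimension $C'^2/2+1$. By Lemma \ref{lem:defect}, there is therefore an open set $P^\circ\subset P$, with complement of codimension at least $2$, with the following property. Each curve in $P^\circ$ is integral, or is reduced with components whose classes form a cycle.

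Every such curve $C$ carries a stable line bundle with $\chi=0$. This is clear if $C$ is integral. For a cycle, choose $A$ with $\chi(A|_{C_i})=1$ on each component $C_i$. For a subcurve $C'$, the number $\chi(A|_{C'})$ is then the number of vertices of its graph minus the number of edges. It is $0$ for $C'=C$ and positive otherwise, so $A$ is stable.

Let $J\subset M^s_\sigma(v)$ be the open set of stable line bundles on curves of $P^\circ$. The support map $J\to P^\circ$ is smooth and surjective. Its general fiber is a connected commutative algebraic group up to translation, so it has abelian fundamental group. By \cite[Lem.~1.5]{No}, the kernel of $\pi_1(J)\to\pi_1(P^\circ)=\pi_1(\Pic^L(X))$ is abelian. It maps onto the kernel of $\det_*:\pi_1(M^s_\sigma(v))\to\pi_1(\Pic^L(X))$, which contains $\pi_1(K^s)$.
\end{proof}

\begin{prop}\label{prop:abelian}
$\pi_1(K^s)$ is abelian.
\end{prop}

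\begin{proof}
Put $T:=T_\sigma$. If $T=\Q v$, use Lemma \ref{lem:cross}(3) and Proposition \ref{prop:general}. Otherwise $\dim T$ is $2$ or $3$, and we use descending induction on $\dim T$, for all abelian surfaces at once. By Lemma \ref{lem:types}, no stability condition with $\ell_\sigma\perp T$ is of Hilbert--Chow type.

\smallskip
{\it Step 1: moving $\sigma$.} The set $\cP\cap T^\perp$ is connected, and its points with $T_{\sigma'}\ne T$ form a closed subset. Suppose that this subset is non-empty, and follow a path from $\ell_\sigma$ to the first point $\ell_{\sigma'}$ in it. Before that point the stable locus does not change in codimension one, by Lemma \ref{lem:cross}(3). At that point it shrinks to a dense open subset. So $\pi_1(K^s)$ is a quotient of $\pi_1(K^s_{\sigma'}(v))$, and we are done by induction. We may therefore assume that the subset is empty. Then $\ell_\sigma$ can be moved freely in $\cP\cap T^\perp$.

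\smallskip
{\it Step 2: a lattice of rank at most $2$.} We arrange that $T\subset\Lambda_N\otimes\Q$, where $\Lambda_N:=\Z\oplus N\oplus\Z$ and $N\subset\NS(X)$ is primitive, has rank at most $2$, and contains an ample class.

If $\dim T=2$, then after a twist the projection of $T$ to $\NS(X)_\Q$ contains an ample class, and we let it span $N$. If $\dim T=3$, then (M5) and a twist give $w_1=(0,0,-1)$ and $w_2=(1,0,0)$. The projection then has dimension one, and we add an ample class.

Choose $\ell\in\Lambda_N\cap T^\perp$ with $\ell^2=2k>0$. After a twist by an element of $N$ and a change of sign, the $H^2$-component $H$ of $\ell$ is ample. Choose a rational positive plane in $\Q\oplus\Q H\oplus\Q$ containing $\ell$. By Step 1, we may take for $\sigma$ the corresponding condition $\sigma_{sH,tH}$.

\smallskip
{\it Step 3: specializing $X$.} Let $U$ be the hyperbolic plane. The lattice $N$ embeds primitively in $U^{\oplus2}$, and its primitive embedding in $H^2(X,\Z)=U^{\oplus3}$ is unique up to isometry \cite[Thm.~1.14.4]{Ni2}. So its orthogonal complement in $H^2(X,\Z)$ is $N^\perp=U\oplus N'$, and $N'$ contains a vector $y$ with $y^2<0$. Let $e,f$ be a standard basis of this copy of $U$. Consider the primitive sublattice
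\[
N_1:=\Z(e-kf)+\Z(f+y)\subset N^\perp,\qquad\text{with Gram matrix }\begin{pmatrix}-2k&1\\1&y^2\end{pmatrix}.
\]
Put $\Delta:=|\operatorname{disc}N|$. Replacing $\ell$ and $y$ by large multiples, we may assume that $z^2\le-\Delta^2$ for all non-zero $z\in N_1$.

The component of the period domain of $N^\perp$ which contains the period of $X$ meets $N_1^\perp$. A very general point of this intersection gives an abelian surface $X_1$ with $\NS(X_1)\cap N^\perp=N_1$. The surfaces $X$ and $X_1$ lie in one irreducible component of the moduli space of $N$-polarized abelian surfaces with level structure. So they are fibers of a projective family over a smooth connected curve, in which $N$ stays algebraic and $H$ stays ample. We give every fiber the stability condition $\sigma_{sH,tH}$.

We check that $T_\sigma=T$ on $X_1$ as well. Let $w\in I_\sigma$ on $X_1$, and write $w=w'+w''$ with $w'\in\Lambda_N\otimes\Q$ and $w''\in\Delta^{-1}N_1$. Since $w'\perp\ell$, the index theorem gives
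\[
-w''^2=w'^2\le\la v,w'\ra^2/v^2=4/v^2<1 .
\]
So $w''=0$. Then $w\in\Lambda_N$, so $w$ already belongs to $I_\sigma$ on $X$. By Proposition \ref{prop:deform} and \eqref{eq:intrinsic}, we may replace $X$ by $X_1$. We then apply Step 1 again on $X_1$.

\smallskip
{\it Step 4: passing to curves.} On $X_1$, the vectors $u:=\ell+e-kf$ and $f+y$ are algebraic and orthogonal to $T$. They satisfy $u^2=0$ and $\la u,f+y\ra=1$, so they span a copy of $U$. By (M5) and a twist, there is an equivalence $\mathbf D(X_1)\cong\mathbf D(Y)$ sending this copy to $H^0(Y,\Z)\oplus H^4(Y,\Z)$. It sends $T$ into $\NS(Y)_\Q$. After a shift, $v=(0,L,0)$ with $L$ ample. The conditions $\sigma_{0,tL}$ give points of $\cP\cap T^\perp$, so Lemma \ref{lem:curves} completes the proof.
\end{proof}

Propositions \ref{prop:strata}, \ref{prop:stable} and \ref{prop:abelian} give Theorem \ref{thm:main}(3). It remains to show that $K$ is irreducible symplectic.

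Write $\pi_1(K^s)=\Z/m$ with $m\le3$, and let $\widetilde K\to K$ be the corresponding quasi-\'etale covering. The variety $\widetilde K$ is symplectic and has no non-trivial quasi-\'etale covering. By the decomposition theorem \cite[Thm.~1.5]{HP}, it is a product $Y_1\times\dots\times Y_j$ of irreducible symplectic varieties.

Write the pull-back of the symplectic form of $K$ as $\sum\omega_i$, with $\omega_i$ a form on $Y_i$. The $\omega_i$ are a basis of the reflexive $2$-forms, and the degenerate forms make up the coordinate hyperplanes. So $\Z/m$ permutes the $\omega_i$. It does so transitively, because $h^{2,0}(K)=1$. If $j>1$, then $j=m$ and the $Y_i$ have the same even dimension, so $2m$ divides $\dim K$. But $\dim K=4$ when $m=3$, and $\dim K=4v_0^2-2$ when $m=2$. Hence $j=1$, and both $\widetilde K$ and $K$ are irreducible symplectic. This completes the proof of Theorem \ref{thm:main}. \qed

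\begin{cor}
Let $v^2\ge6$. For every $\sigma$, the map $\theta_v$ induces an isometry $\Gamma_\sigma^\perp\cap\Lambda\cong\Pic(K_\sigma(v))$. If $\sigma$ is not of Hilbert--Chow type, then $\widetilde K\times X\times\widehat X\to M_\sigma(v)$ is a Bogomolov decomposition.
\end{cor}

In the examples, $X=E\times E$ for an elliptic curve $E$. Let $f_1,f_2,f_3$ be the classes of the two factors and of the diagonal. Put $w_i:=v(\cO(f_i))=(1,f_i,0)$, so that $w_i^2=0$ and $\la w_i,w_j\ra=1$ for $i\ne j$.

\begin{ex}\label{ex:1}
Let $H=f_1+f_2$ and $v=nw_1+w_2=(n+1,nf_1+f_2,0)$ with $n\ge3$. All assumptions of \cite{Y1} hold except that $H$ is not general. Since $\la v,w_1\ra=1$, the variety $K_H(v)$ is a finite quotient of an abelian variety, with $b_2=6$. It is not irreducible symplectic.
\end{ex}

\begin{ex}\label{ex:2}
Let $H=f_1+f_2+f_3$ and $v=(3,H,0)=w_1+w_2+w_3$. Then $K_H(v)$ is an irreducible symplectic fourfold whose smooth locus has fundamental group $\Z/3$. Compare Kawatani's quotient of a Fano variety of lines by $\Z/3$, which is birational to a generalized Kummer fourfold \cite{Ka}.
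\end{ex}

\begin{ex}\label{ex:3}
Let $H=f_1+f_2$ and $v=2(kw_1+w_2)$ with $k\ge2$. This is case (b), and $\widetilde K\to K$ is a double cover of dimension $8k-2$. By Lemma \ref{lem:gysin}, the local fundamental group along the $A_1$ stratum maps onto $\Z/2$. So $\widetilde K$ is smooth over $K^\circ$.

Consider a sum of three distinct stable objects of classes $v-2w_1$, $w_1$, $w_1$. Such objects exist by Proposition \ref{prop:strata}. By Theorem \ref{thm:local}, the transversal singularity of $K$ there is $A_1\times A_1$. The covering is non-trivial on both factors, so the transversal singularity of $\widetilde K$ is $\C^4/\pm1$. Thus the singular locus of $\widetilde K$ has codimension exactly $4$.

The irreducible symplectic varieties of \cite{PR2}, for K3 or abelian surfaces, are smooth or are singular in codimension $2(m-1)v_0^2-2\equiv2\pmod4$, where the Mukai vector is $mv_0$ with $v_0$ primitive. So $\widetilde K$ is not a locally trivial deformation of any of them.
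\end{ex}

\section{The case of $v^2=4$}

Here $v$ is primitive and $K_\sigma(v)$ is a surface. If $\sigma$ is not of Hilbert--Chow type, then $w\mapsto v-w$ is a free involution of $I_\sigma$, and we write $|I_\sigma|=2k$. If $\sigma$ is of Hilbert--Chow type, we put $k:=4$.

\begin{thm}
Let $v^2=4$, and let $\sigma$ be any stability condition. Then $k\le4$, and $K_\sigma(v)$ is a K3 surface whose singularities are exactly $4k$ nodes. If $k=4$, it is the quotient of an abelian surface by $\pm1$. If $k\le3$, it is irreducible symplectic, and its smooth locus has fundamental group $(\Z/2)^{\max(k-1,0)}$.
\end{thm}

\begin{proof}
The Hilbert--Chow case is Proposition \ref{prop:HC}, so we exclude it. A cycle of length $s$ has $v^2=\sum u_i^2+2s$. Hence the cycles are the pairs $\{w,v-w\}$ with $w\in I_\sigma$, and by (M2) each of them occurs. By Proposition \ref{prop:strata} and Lemma \ref{lem:cross}, $K$ has only nodes, and its minimal resolution is the K3 surface $K_+$.

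The deformations and Fourier--Mukai transforms of \cite{Y2,MYY} connect $M_{\sigma_+}(v)$ with $\widehat X\times\Hilb^2_X$, compatibly with $\fa$ and $\theta_v$. So two properties of the Kummer surface carry over to $K_+$. First, $\theta_v(x)^2=2x^2$. Second, the image of $H^2(M_{\sigma_+}(v),\Q)$ in $H^2(K_+,\Q)$ is $\theta_v(v^\perp_\Q)$.

Let $D_w$ be the sum of the $c>0$ exceptional curves over the nodes of type $\{w,v-w\}$. It is the restriction of a divisor on $M_{\sigma_+}(v)$, so $D_w=\theta_v(d)$ with $d\in v^\perp_\Q$. Each of these curves $R$ satisfies \eqref{eq:line}, with the same sign. Hence $2\la x,d\ra=\pm c\la x,w\ra$ for all $x\in v^\perp$, and $d\in\Q(v-2w)$. From $D_w\cdot R=-2$ we get $d=\pm(v-2w)$. Then $-2c=D_w^2=2d^2=-8$, so $c=4$. Thus there are $4k$ nodes. Moreover $D_w+D_{w'}$ is divisible by $2$ for all $w,w'\in I_\sigma$.

By Nikulin \cite{Ni1}, a K3 surface has at most $16$ nodes, it is a Kummer surface if it has $16$, and a non-empty even set of nodes has $8$ or $16$ elements. This proves $k\le4$ and settles $k=4$. The case $k=0$ is clear.

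Let $1\le k\le3$. The even sets form a binary code of length $4k\le12$ in which every non-zero word has weight $8$. The sums $D_w+D_{w'}$ show that its dimension is at least $k-1$. Such a code of dimension $1$, $2$ or $3$ needs length at least $8$, $12$ or $14$ respectively. So the dimension is $k-1$. For a K3 surface with at most $15$ nodes and no other singularities, the fundamental group of the smooth locus is an elementary abelian $2$-group \cite{KZ}. It is therefore dual to this code. In particular it is finite, so every quasi-\'etale covering of $K$ is again a K3 surface with rational double points. Hence $K$ is irreducible symplectic.
\end{proof}

\section{Appendix}

Let $\mathcal X\to B$ be a family of abelian surfaces over a smooth connected curve, with a relatively ample divisor $H$. Give each fiber the stability condition $\sigma_b=\sigma_{sH,tH}$, where $s,t^2\in\Q$. Let $T$ be a space of rational cohomology classes which are constant in the family and algebraic on every fiber. Let $v\in T$ be integral with $v^2=2n\ge6$, and put $M_b:=M_{\sigma_b}(v)$.

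\begin{prop}\label{prop:deform}
Assume that no $\sigma_b$ is of Hilbert--Chow type. Then the groups $\pi_1(M_b^s)$ are isomorphic for all $b$ with $T_{\sigma_b}=T$.
\end{prop}

\begin{proof}
By \cite[Thms.~1.3, 1.4]{BLMNPS}, the $M_b$ are the fibers of a proper relative moduli space $\mathcal M\to B$. Relative moduli spaces of stable objects whose class stays algebraic are smooth over $B$ (Mukai's theorem, in the form of \cite[Thm.~1.4]{Pe}). Since $M_b$ is reduced and $M_b^s$ is dense in it, $\mathcal M_{red}\to B$ is flat with the same fibers. These fibers are Cohen--Macaulay by Proposition \ref{prop:strata}.

The line $\ell_{\sigma_b}$ is rational and constant. The determinant line bundle of a suitable generator descends to $\mathcal M$ by \cite[Thm.~10.3]{Al}, and it is relatively ample by Corollary \ref{cor:proj}. So locally on $B$ we may embed $\mathcal M_{red}$ in $\mathbb P^m\times B$.

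By \cite{V}, the $M^s_b$ form a topological fiber bundle over a dense Zariski open set $B'\subset B$. Let $T_{\sigma_{b_0}}=T$, and choose distinct points $b_1,b_2,\dots$ of $B'$ converging to $b_0$. It suffices to show that $\pi_1(M^s_{b_0})\cong\pi_1(M^s_{b_j})$ for large $j$.

Take a linear subspace $\Pi\subset\mathbb P^m$ of codimension $2n$ which is general for every $M_{b_j}$, $j\ge0$. The surfaces $S_b:=M_b\cap\Pi$ form a flat family near $b_0$. By Proposition \ref{prop:strata}, $S_{b_j}$ lies in $M^\circ_{b_j}$ and meets the strata transversally. Its singular points have type $A_{r-1}$, where $r$ is the length of the corresponding cycle. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.5.1]{GM},
\[
\pi_1(S_{b_j}\setminus\operatorname{Sing}S_{b_j})\cong\pi_1(M^s_{b_j})\qquad(j\ge0).
\]

Let $z_0=F_1\oplus\dots\oplus F_r$ be a singular point of $S_{b_0}$. By Lemma \ref{lem:types}, the classes $v(F_i)$ lie in $T$. So the fiber product of the relative moduli spaces of stable objects with these classes is smooth over $B$, of relative dimension $2n$. It maps to $\mathcal M$ by direct sum. As $\Pi$ is general, its preimage is \'etale over $B$ at $(F_1,\dots,F_r)$. We obtain a local section $z_b\in S_b$ through $z_0$ which consists of sums of the same type. Hence $S_{b_j}$ has an $A_{r-1}$ singularity at $z_{b_j}$ for large $j$.

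Near $z_0$, the family $S_b$ is induced from the versal deformation, so it has the form
\[
xy=z^r+a_2(b)z^{r-2}+\dots+a_r(b).
\]
A fiber has an $A_{r-1}$ point only if all $a_i(b)$ vanish. So the $a_i$ vanish at $b_j$ for large $j$, and hence identically. The family is therefore analytically trivial near each singular point of $S_{b_0}$, and smooth elsewhere. By Ehresmann's theorem, the smooth loci of the $S_b$ are homeomorphic for $b$ near $b_0$. This proves the proposition.
\end{proof}

\end{document}
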